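\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Binom}{Bin}
\DeclareMathOperator{\Poisson}{Poisson}
\DeclareMathOperator{\clip}{clip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Proof Of The Block Model Threshold Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sparse stochastic block model with two classes, two vertices are joined
with probability $a/n$ if they are in the same class and with probability $b/n$
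otherwise. Put $d=(a+b)/2$ and $s=(a-b)/2$. Decelle, Krzakala, Moore and
Zdeborov\'a conjectured that when $s^2>d$ one can efficiently find a bisection
that is correlated with the classes. This was proved by Mossel, Neeman and Sly
and, independently, by Massouli\'e.

We give a short, self-contained proof that needs no enumeration of
self-intersecting paths and no spectral theory of random matrices. We set aside
a vanishing fraction of the edges and run a power iteration that alternates
between a fresh batch of these edges and paths of length $O(\log\log n)$ in the
rest of the graph. The analysis comes down to a variance calculation for one
batch and two moments of a branching process. The algorithm takes time
$O(nd\log n)$, and with high probability its output has correlation at least
$1-d/s^2-o(1)$ with the classes.
\end{abstract}

\section{Introduction}

\subsection{The stochastic block model}

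The block model is a standard test case for clustering, both in
statistics~\cite{HLL} and in the average-case analysis of
algorithms~\cite{DF}. This article concerns its sparse, symmetric, two-class
form.

\begin{definition}[The stochastic block model]
A sample from $\calG(n,\frac an,\frac bn)$ consists of a uniformly random
labelling $\sigma\in\{1,-1\}^n$ and a graph $G$ on $\{1,\dots,n\}$. Given
$\sigma$, the pairs $\{u,v\}$ are edges independently, with probabilities
\[
  p_{uv}=\frac{d+s\sigma_u\sigma_v}{n},
  \qquad\text{where } d=\frac{a+b}{2} \text{ and } s=\frac{a-b}{2}.
\]
\end{definition}

A \emph{bisection} is a vector $\tau\in\{1,-1\}^n$ with
$|\sum_v\tau_v|\le1$, and its \emph{correlation} with $\sigma$ is
$\frac1n|\sum_v\sigma_v\tau_v|$. In the clustering problem we are given $G$, $a$
and $b$, and must find a bisection whose correlation with $\sigma$ stays bounded
away from zero.

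\subsection{The threshold in sparse graphs}

Decelle et al.~\cite{DKMZ} predicted that the clustering problem is efficiently
solvable when $s^2>d$ and unsolvable when $s^2<d$. Mossel, Neeman and
Sly~\cite{MNS15} proved that it is unsolvable for $s^2\le d$. The positive half
of the conjecture was then established by the same authors~\cite{MNS18} and by
Massouli\'e~\cite{Mas}. Further proofs are due to Bordenave, Lelarge and
Massouli\'e~\cite{BLM}, who analyzed the non-backtracking matrix proposed
in~\cite{KMM}, and to Abbe and Sandon~\cite{AS18}, who handled any fixed number of
classes in time $O(n\log n)$.

These proofs share one difficulty. Near the threshold, the signal emerges only
along paths whose length is a large multiple of $\log n$. Such paths leave the
tree-like neighborhoods of $G$, and the ways in which they intersect themselves
and each other have to be classified and counted.

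The simplest earlier proof that we know is that of Hopkins and
Steurer~\cite{HS}. They lighten the counting by using only self-avoiding paths.
Their argument consists of a second moment calculation over pairs of
intersecting paths, color coding to evaluate the sum over paths, and a
semidefinite program to turn the resulting matrix into a vector. The running
time is a large polynomial, and the correlation is bounded in expectation.
The proof below uses none of these three steps. It holds with high probability
and retains the almost linear running time of~\cite{MNS18}.

\subsection{Notation}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and
norm, $\|Q\|_F^2=\sum_{u,v}Q_{uv}^2$ for the squared Frobenius norm, and $J$ for
the $n\times n$ matrix of ones. The point of $[-1,1]$ nearest to $z\in\R$ is
$\clip(z)$. Logarithms are natural. An event holds \emph{asymptotically almost
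surely} (a.a.s.) if its probability tends to one, and $n$ is always taken to be
sufficiently large.

\section{Our results}

We give a new proof of the main theorem of~\cite{MNS18}.

\begin{theorem}\label{thm:main}
Fix $a$ and $b$ with $s^2>d$. There is an efficient algorithm that, given
$G\sim\calG(n,\frac an,\frac bn)$, a.a.s.\ finds a bisection whose correlation
with $\sigma$ is bounded away from zero.
\end{theorem}

As in~\cite{MNS18}, the parameters may also grow slowly with $n$. The following
assumption is in force from now on, and implicit constants may depend on
$\lambda_*$.

\begin{assumption}\label{ass}
We have $a,b=n^{o(1/\log\log n)}$, and $\lambda:=s^2/d\ge\lambda_*$ for some
constant $\lambda_*>1$.
\end{assumption}

\begin{theorem}\label{thm:alg}
Under Assumption~\ref{ass}, there is a randomized algorithm that runs in time
$O(nd\log n)$ and a.a.s.\ returns a bisection $\tau$ with
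\[
  \frac1n\,|\ip{\sigma}{\tau}|\ \ge\ 1-\frac{d}{s^2}-o(1).
\]
\end{theorem}

Theorem~\ref{thm:alg} contains Theorem~\ref{thm:main} together with the three
refinements of it given in~\cite{MNS18}: it allows growing degrees, it
misclassifies only $o(n)$ vertices when $s^2/d\to\infty$, and its running time
is within the bound $O(nd\log^2n)$ proved there. Time is measured in arithmetic
operations and draws of random numbers.

\subsection{Proof strategy}

The conditional mean of the centered adjacency matrix of $G$ is essentially
$\frac sn\sigma\sigma^T$, which suggests power iteration. This would be easy to
analyze if every round used its own batch of edges, since each matrix would then
be almost independent of the vector it multiplies. However, we need about
$\log n$ rounds. A batch holding a fraction $\eps$ of the edges multiplies the
signal-to-noise ratio by only $\eps\lambda$, and this is less than one.

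Our remedy is to put only a tiny fraction of the edges into batches, and to
follow each batch by $r$ non-backtracking steps in the remaining graph. These
steps multiply the signal by about $s^r$. The noise that they receive comes from
a fresh batch, so its coordinates are nearly uncorrelated, and its variance grows
only by the number of paths from a vertex, which is about $d^r$. A round
therefore gains a factor of about $\eps\lambda^{r+1}$, and $r=O(\log\log n)$ is
enough to pay for the splitting. At this depth, typical neighborhoods are trees.
The remaining graph can be reused in every round because we simply condition on
it.

To make this precise, set
\begin{equation}\label{eq:params}
  \ell=\log n,\qquad
  \eps=\ell^{-2},\qquad
  L=\Big\lceil\frac{\ell}{\log\ell}\Big\rceil,\qquad
  r=\Big\lceil\frac{8\log\ell}{\log\lambda}\Big\rceil,\qquad
  \rho=1-\frac1\lambda,
\end{equation}
and let $\delta=L\eps\le1/\ell$.

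\begin{definition}\label{def:split}
Split $G$ into graphs $G_0,G_1,\dots,G_L$ on the same vertex set by sending each
edge, independently, to $G_0$ with probability $1-\delta$ and to each of
$G_1,\dots,G_L$ with probability $\eps$. Let $A_t$ be the adjacency matrix of
$G_t$.
\end{definition}

Thus $G_0$ is a block model with parameters $a'=(1-\delta)a$ and
$b'=(1-\delta)b$. We write $d'$, $s'$ and $\lambda'$ for $(1-\delta)d$,
$(1-\delta)s$ and $(1-\delta)\lambda$.

\begin{definition}
Let $N^{(j)}_{uv}$ be the number of non-backtracking paths of length $j$ from $u$
to $v$ in $G_0$, that is, of walks $u=u_0,\dots,u_j=v$ along edges of $G_0$ with
$u_{i+2}\ne u_i$ for all $i$. For $1\le t\le L$, define the symmetric matrices
\[
  M=\frac{N^{(r)}}{(s')^{r}},\qquad
  W_t=\frac1{\eps s}\Big(A_t-\frac{\eps d}{n}J\Big),\qquad
  R_t=W_t-\frac1n\sigma\sigma^T .
\]
\end{definition}

Since $|s|\le d<s^2$, we have $d>1$ and $p_{uv}\le2d/n$. Put
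$\Delta=\lceil d\ell\rceil$. The probability that some vertex of $G$ has degree
at least $\Delta$ is at most
$n\binom n\Delta(2d/n)^\Delta\le n(2e/\ell)^{\ell}=o(1)$. Using
Assumption~\ref{ass} and $r=O(\log\ell)$, we conclude that
\begin{equation}\label{eq:degree}
  \text{a.a.s.\ all degrees in $G$ are at most $\Delta$,}
  \qquad\text{and}\qquad \Delta^{r}=n^{o(1)}.
\end{equation}

The proof rests on two estimates. The first says that $M$ preserves the signal
but has a small Frobenius norm.

\begin{proposition}\label{prop:local}
Asymptotically almost surely,
\[
  \ip{\sigma}{M\sigma}=(1+o(1))\,n,\qquad
  \|M\sigma\|^2\le(1+o(1))\,\frac n\rho,\qquad
  \|M\|_F^2\le 2n\ell^{-8}.
\]
\end{proposition}

The second says that the Frobenius norm is what controls the noise from a fresh
batch. Let $g\in\R^n$ be a standard Gaussian vector, independent of everything
above, and let $\calF_t$ be the $\sigma$-algebra generated by $\sigma$, $g$ and
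$G_0,\dots,G_t$.

\begin{proposition}\label{prop:fresh}
Let $1\le t\le L$. Suppose that the vector $x\in\R^n$ and the matrix $Q$, which
has $n$ columns, are $\calF_{t-1}$-measurable. On the event that all degrees in
$G_0\cup\dots\cup G_{t-1}$ are at most $\Delta$,
\[
  \E\big[\|QR_tx\|^2\mid\calF_{t-1}\big]\le\frac{7}{\eps n}\,\|Q\|_F^2\,\|x\|^2 .
\]
\end{proposition}

Section~\ref{sec:alg} deduces Theorem~\ref{thm:alg} from these propositions,
which are proved in Sections~\ref{sec:local} and~\ref{sec:fresh}.

\subsection{Connections with earlier work}

The individual ingredients are known. Power iteration with new samples in each
round is common in matrix completion and streaming PCA~\cite{JNS,HP}. Feldman,
Perkins and Vempala~\cite{FPV} applied it to block models, at densities a
logarithmic factor above the threshold. The closest precedent for our use of
$M$ is the sphere comparison algorithm of Abbe and Sandon~\cite{AS15}, which
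counts held-out edges between the spheres around two vertices. That count
resembles an entry of $MW_1M$, and the resulting algorithm does not reach the
threshold. Applying a matrix of path counts to $\sigma$ and comparing with a
tree is part of the arguments in~\cite{Mas,BLM}. The moment calculation in
Section~\ref{sec:local} goes back to Kesten and Stigum~\cite{KS}, and the
coupling there is the usual one~\cite{MNS15}. Our rounding step is a vector
version of the correlation-preserving projection of~\cite{HS}. What we believe
to be new is the alternation of one fixed local matrix with many fresh batches,
which lets a Frobenius norm take the place of a spectral bound.

We do not recover the path estimates of~\cite{MNS18} or the spectral results
of~\cite{BLM}, and we do not claim that $1-d/s^2$ is the best possible
correlation. For optimal accuracy see~\cite{MNS16,YP,HHMRS}, and for recovery
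from the Bethe Hessian see~\cite{DM}. Those works take earlier recovery or
spectral theorems as input.

\section{The algorithm and its running time}\label{sec:alg}

\subsection{The algorithm}

With the parameters in~\eqref{eq:params}, the algorithm is as follows.

\begin{enumerate}
\item Split $G$ as in Definition~\ref{def:split}, and draw $g$.
\item Set $x_0=Mg$, and $x_t=MW_tx_{t-1}$ for $t=1,\dots,L$.
\item Set $y=2\sqrt{\rho n}\,x_L/\|x_L\|$, or $y=0$ if $x_L=0$. Find
  $\theta\in[-4,4]$ for which the numbers $\phi_v=\clip(y_v-\theta)$ sum to zero.
\item Draw independent signs $\tau_v$ with means $\phi_v$. Change as few of them
  as possible to obtain a bisection, and return it.
\end{enumerate}

To see that $\theta$ exists, note that $\|y\|^2\le4n$, so more than half of the
coordinates of $y$ lie in $[-3,3]$. The continuous function
$\theta\mapsto\sum_v\clip(y_v-\theta)$ is therefore positive at $-4$ and negative
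at $4$.

\subsection{Efficient implementation}

Let $D$ be the diagonal matrix of degrees in $G_0$. Then $N^{(1)}=A_0$,
$N^{(2)}=A_0^2-D$, and
\[
  N^{(j+1)}=A_0N^{(j)}-(D-I)N^{(j-1)}\qquad(j\ge2).
\]
Indeed, $A_0N^{(j)}$ counts walks that are non-backtracking after their first
step, and the subtracted term counts those whose second step reverses the first.

A.a.s.\ $G$ has at most $2nd$ edges, and otherwise the algorithm may give up. The
recursion then multiplies a vector by $M$ in time $O(ndr)$. Multiplying by $W_t$,
a sparse matrix plus a matrix of rank one, takes time $O(nd)$. Hence Step~2 takes
time $O(ndrL)=O(nd\log n)$. The function of $\theta$ in Step~3 is monotone and
piecewise linear with breakpoints $y_v\pm1$, so sorting and binary search find a
zero in time $O(n\log n)$. The other steps take linear time.

\subsection{Correctness of the algorithm}

We first show that the iteration finds a vector that is correlated with $\sigma$.

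\begin{lemma}\label{lem:iteration}
A.a.s., $x_L\ne0$ and
$|\ip{\sigma}{x_L}|\ge(1-o(1))\sqrt{\rho n}\,\|x_L\|$.
\end{lemma}

\begin{proof}
Write $m_t=\ip{\sigma}{x_t}$, $\mu=\ip{\sigma}{M\sigma}/n$ and
$z_t=MR_tx_{t-1}$. By the definition of $R_t$,
\begin{equation}\label{eq:step}
  x_t=\frac{m_{t-1}}{n}M\sigma+z_t,\qquad m_t=\mu\, m_{t-1}+\ip{\sigma}{z_t}.
\end{equation}
We will show that the ratio $q_t=\|x_t\|/|m_t|$ starts small and then contracts.

Condition on any $\sigma$ and $G_0$ that satisfy Proposition~\ref{prop:local}.
Then $m_0=\ip{M\sigma}{g}$ is a centered Gaussian with variance
$\|M\sigma\|^2\ge\mu^2n\ge n/2$, so a.a.s.\ $m_0^2\ge n/\ell$. Also
$\|x_0\|^2$ has mean $\|M\|_F^2\le2n\ell^{-8}$, so a.a.s.\
$\|x_0\|^2\le n\ell^{-7}$. Therefore, a.a.s.,
\begin{equation}\label{eq:start}
  q_0\le\ell^{-3}.
\end{equation}

Next, apply Proposition~\ref{prop:fresh} with $x=x_{t-1}$, once with $Q=M$ and
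once with $Q=\sigma^TM$. By Markov's inequality, the $2L$ bounds
\[
  \|QR_tx_{t-1}\|^2\le\frac{\ell^3}{n}\,\|Q\|_F^2\,\|x_{t-1}\|^2
\]
all hold, except with probability at most $14L/\ell=o(1)$ plus the probability
that~\eqref{eq:degree} fails. Proposition~\ref{prop:local} gives
$\|M\|_F^2\le2n\ell^{-8}$ and $\|\sigma^TM\|_F^2=O(n)$. Hence, a.a.s.,
\begin{equation}\label{eq:noise}
  \|z_t\|\le\ell^{-2}\|x_{t-1}\|
  \quad\text{and}\quad
  |\ip{\sigma}{z_t}|\le\ell^{2}\|x_{t-1}\|
  \qquad\text{for all }1\le t\le L.
\end{equation}

The rest is deterministic. If $q_{t-1}\le\ell^{-3}$, then~\eqref{eq:step}
and~\eqref{eq:noise} give
\[
  |m_t|\ge|m_{t-1}|\Big(\mu-\frac1\ell\Big),\qquad
  \|x_t\|\le|m_{t-1}|\Big(\frac{\|M\sigma\|}{n}+\frac{q_{t-1}}{\ell^{2}}\Big).
\]
Since $\mu=1+o(1)$, it follows that $m_t\neq0$ and
\[
  q_t\le\beta+\frac{q_{t-1}}{\ell},\qquad\text{where}\quad
  \beta=\frac{\|M\sigma\|}{n(\mu-1/\ell)}\le\frac{1+o(1)}{\sqrt{\rho n}} .
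\]
In particular $q_t\le\ell^{-3}$, so by~\eqref{eq:start} and induction the
recursion holds for every $t$. As $\ell^{-L}\le1/n$, we obtain
\[
  q_L\le\frac{\beta}{1-1/\ell}+\frac1n\le\frac{1+o(1)}{\sqrt{\rho n}}.
  \qedhere
\]
\end{proof}

It remains to check that rounding keeps the correlation.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:iteration}, a.a.s.\ $\|y\|^2=4\rho n$ and
$|\ip{\sigma}{y}|\ge(2\rho-o(1))n$. Also, a.a.s.\ $|\sum_v\sigma_v|\le n^{2/3}$.
Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that
$\ip{\sigma}{y}\ge0$.

Because $\phi_v$ is the point of $[-1,1]$ nearest to $y_v-\theta$, and $\sigma_v$
lies in that interval, we have $(\sigma_v-\phi_v)(y_v-\theta-\phi_v)\le0$.
Rearranging and using $\phi_v^2-\phi_vy_v\ge-y_v^2/4$ gives
\[
  \sigma_v\phi_v\ge\sigma_vy_v-\tfrac14y_v^2+\theta(\phi_v-\sigma_v).
\]
We sum over $v$ and recall that $\sum_v\phi_v=0$ and $|\theta|\le4$:
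\[
  \ip{\sigma}{\phi}\ge\ip{\sigma}{y}-\tfrac14\|y\|^2-4n^{2/3}\ge(\rho-o(1))\,n .
\]
By Chebyshev's inequality, the independent signs in Step~4 a.a.s.\ satisfy
$|\sum_v\tau_v|\le n^{2/3}$ and $|\ip{\sigma}{\tau-\phi}|\le n^{2/3}$. At most
$n^{2/3}$ of them are then changed, so the final bisection has correlation at
least $\rho-o(1)=1-d/s^2-o(1)$.
\end{proof}

\section{Short paths and branching processes}\label{sec:local}

In this section we prove Proposition~\ref{prop:local}. Its three quantities are
the sums over $v$ of
\[
  f_1(v)=\sigma_v(M\sigma)_v,\qquad f_2(v)=f_1(v)^2,\qquad
  f_3(v)=\sum_wM_{vw}^2,
\]
respectively. Each of these depends only on the labelled neighborhood of radius
$r$ around $v$ in $G_0$, so we begin by computing the corresponding means on a
tree.

Let $T$ be the branching process, with labels $\eta$, in which the root has label
$1$ and each vertex independently has $\Poisson(a'/2)$ children of its own label
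and $\Poisson(b'/2)$ children of the other label. Let $T_j$ be generation $j$, so
that $\E|T_j|=(d')^j$, and put $Z_j=(s')^{-j}\sum_{w\in T_j}\eta_w$. The
analogues of $f_1,f_2,f_3$ are
\[
  F_1=Z_r,\qquad F_2=Z_r^2,\qquad F_3=(s')^{-2r}|T_r| .
\]
Given the first $j$ generations, the sums of the labels of the children of the
vertices $w\in T_j$ are independent, with means $s'\eta_w$ and variance $d'$. So
$Z_j$ is a martingale with $Z_0=1$ and $\E(Z_j-Z_{j-1})^2=(\lambda')^{-j}$. Since
$r\delta\to0$ and $\lambda^r\ge\ell^8$,
\begin{equation}\label{eq:tree}
  \E F_1=1,\qquad
  \E F_2=\sum_{j=0}^r(\lambda')^{-j}\le\frac{1+o(1)}{\rho},\qquad
  \E F_3=(\lambda')^{-r}\le(1+o(1))\,\ell^{-8}.
\end{equation}

\begin{lemma}\label{lem:coupling}
Condition on a labelling $\sigma$ with $|\sum_w\sigma_w|\le n^{2/3}$, and let
$u\ne v$. The joint law of $(f_i(u))_{i\le3}$ and $(f_i(v))_{i\le3}$ is within
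total variation distance $n^{-1/6+o(1)}$ of the law of two independent copies of
$(F_i)_{i\le3}$, uniformly in $\sigma$, $u$ and $v$.
\end{lemma}

\begin{proof}
Run breadth-first search in $G_0$ from the roots $u$ and $v$. In each step, take
a discovered vertex $w$ of depth less than $r$ and examine all pairs containing
$w$ that have not yet been examined. We couple the search with two independent
copies of $T$, recording labels relative to the label of the root.

Suppose that at most $n^{1/6}$ vertices have been discovered so far. The
probability of finding a new edge from $w$ to one of them is at most
$2dn^{-5/6}$. The numbers of undiscovered neighbors of $w$ with labels $\sigma_w$
and $-\sigma_w$ are independent binomials, with $n/2+O(n^{2/3})$ trials and
success probabilities $a'/n$ and $b'/n$. By the standard bound
\[
  d_{TV}\big(\Binom(m,p),\Poisson(\nu)\big)\le mp^2+|mp-\nu|,
\]
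we can couple these numbers with the offspring of the corresponding tree vertex
so that the step fails with probability $n^{-1/3+o(1)}$.

Up to depth $r$, the two trees have expected total size at most
$2(r+1)d^r=n^{o(1)}$. Their size therefore exceeds $n^{1/6}$ with probability at
most $n^{-1/6+o(1)}$, and one of the first $n^{1/6}$ steps fails with probability
at most $n^{-1/6+o(1)}$. If neither happens, the search finds exactly the two
trees, and they contain every edge of $G_0$ that meets a vertex of depth less
than $r$. The non-backtracking paths of length $r$ from either root then lead,
one each, to the vertices of generation $r$ of its tree. Thus $f_i(u)$ and
$f_i(v)$ equal the values of $F_i$ on the two trees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $K=\Delta^{2r}=n^{o(1)}$, and write $\bar f=K\clip(f/K)$ for the truncation
of $f$ to $[-K,K]$. On the event in~\eqref{eq:degree}, at most $\Delta^r$ paths of
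length $r$ start at any vertex. Since $|s'|>1$, it follows that a.a.s.\
$\bar f_i(v)=f_i(v)$ for all $i$ and $v$.

Condition on $\sigma$ with $|\sum_w\sigma_w|\le n^{2/3}$, which holds a.a.s. By
Lemma~\ref{lem:coupling} and $K=n^{o(1)}$, each $\bar f_i(v)$ has mean within
$n^{-1/6+o(1)}$ of $\E\bar F_i$, and for $u\neq v$ the covariance of $\bar f_i(u)$
and $\bar f_i(v)$ is at most $n^{-1/6+o(1)}$. The average
$\frac1n\sum_v\bar f_i(v)$ thus has variance at most $n^{-1/6+o(1)}$, and
Chebyshev's inequality shows that a.a.s.
\[
  \Big|\frac1n\sum_vf_i(v)-\E\bar F_i\Big|\le n^{-1/20}\qquad(i=1,2,3).
\]
Finally, $\E\bar F_i\le\E F_i$ for $i=2,3$, while
$|\E\bar F_1-\E F_1|\le\E F_1^2/K=o(1)$. The proposition now follows
from~\eqref{eq:tree}.
\end{proof}

\section{The noise in a fresh batch of edges}\label{sec:fresh}

A batch is not quite independent of the earlier ones, because it cannot repeat
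their edges. This only causes a small bias.

\begin{proof}[Proof of Proposition~\ref{prop:fresh}]
Condition on $\calF_{t-1}$, and let $H=G_0\cup\dots\cup G_{t-1}$. Given $\sigma$,
different pairs of vertices are treated independently, both in generating $G$ and
in splitting it. So the entries $(A_t)_{uv}$ with $u<v$ are still independent
Bernoulli variables. Let $\Pi$ be the conditional mean of $A_t$, and let
$P=(dJ+s\sigma\sigma^T)/n$. Then
\[
  \eps s\,R_t=(A_t-\Pi)+(\Pi-\eps P),
\]
where the first term has mean zero and the second is fixed by the conditioning.

We have $\Pi_{uv}=0$ if $u=v$ or if $\{u,v\}$ is an edge of $H$. Otherwise
$\Pi_{uv}=\eps p_{uv}/(1-cp_{uv})$, where $c\le1$ is the probability that a given
edge of $G$ is sent to $H$. In the latter case,
\[
  \Pi_{uv}\le\frac{3\eps d}{n}\qquad\text{and}\qquad
  |\Pi_{uv}-\eps p_{uv}|\le\frac{6\eps d^2}{n^2}.
\]
Hence the absolute values in any row of the symmetric matrix $\Pi-\eps P$ sum to
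at most $2\eps d(\Delta+1)/n+6\eps d^2/n=\eps n^{-1+o(1)}$. This also bounds its
operator norm, and so
\[
  \|Q(\Pi-\eps P)x\|^2\le\eps^2n^{-2+o(1)}\,\|Q\|_F^2\,\|x\|^2
  \le\frac{\eps d}{n}\,\|Q\|_F^2\,\|x\|^2 .
\]

For the random term, let $Q_u$ be column $u$ of $Q$. Then
$Q(A_t-\Pi)x=\sum_{u<v}(A_t-\Pi)_{uv}\,(x_vQ_u+x_uQ_v)$ is a sum of independent
centered vectors, so
\[
  \E\big[\|Q(A_t-\Pi)x\|^2\mid\calF_{t-1}\big]
  \le\frac{3\eps d}{n}\sum_{u<v}\|x_vQ_u+x_uQ_v\|^2
  \le\frac{6\eps d}{n}\,\|Q\|_F^2\,\|x\|^2 .
\]
The cross term has mean zero. Adding the last two bounds, dividing by
$\eps^2s^2$, and using $d\le s^2$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS15}
E.~Abbe and C.~Sandon.
Community detection in general stochastic block models: fundamental limits and
efficient algorithms for recovery.
In \emph{FOCS}, 2015. arXiv:1503.00609.

\bibitem{AS18}
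E.~Abbe and C.~Sandon.
Proof of the achievability conjectures for the general stochastic block model.
\emph{Comm. Pure Appl. Math.}, 71, 2018. arXiv:1512.09080.

\bibitem{BLM}
C.~Bordenave, M.~Lelarge, and L.~Massouli\'e.
Nonbacktracking spectrum of random graphs: community detection and nonregular
Ramanujan graphs.
\emph{Ann. Probab.}, 46, 2018.

\bibitem{DKMZ}
A.~Decelle, F.~Krzakala, C.~Moore, and L.~Zdeborov\'a.
Asymptotic analysis of the stochastic block model for modular networks and its
algorithmic applications.
\emph{Phys. Rev. E}, 84:066106, 2011.

\bibitem{DM}
D.~Dong and T.~McKenzie.
Bethe Hessian recovery through the Kesten--Stigum regime.
arXiv:2610.41802, 2026.

\bibitem{DF}
M.~E. Dyer and A.~M. Frieze.
The solution of some random NP-hard problems in polynomial expected time.
\emph{J. Algorithms}, 10, 1989.

\bibitem{FPV}
V.~Feldman, W.~Perkins, and S.~Vempala.
Subsampled power iteration: a unified algorithm for block models and planted
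CSP's.
In \emph{NIPS}, 2015.

\bibitem{HP}
M.~Hardt and E.~Price.
The noisy power method: a meta algorithm with applications.
In \emph{NIPS}, 2014. arXiv:1311.2495.

\bibitem{HLL}
P.~W. Holland, K.~B. Laskey, and S.~Leinhardt.
Stochastic blockmodels: first steps.
\emph{Social Networks}, 5, 1983.

\bibitem{HHMRS}
S.~B. Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman, and D.~Steurer.
Optimal robust community detection.
arXiv:2611.25157, 2026.

\bibitem{HS}
S.~B. Hopkins and D.~Steurer.
Bayesian estimation from few samples: community detection and related problems.
arXiv:1710.00264, 2017. Conference version in \emph{FOCS}, 2017.

\bibitem{JNS}
P.~Jain, P.~Netrapalli, and S.~Sanghavi.
Low-rank matrix completion using alternating minimization.
In \emph{STOC}, 2013.

\bibitem{KS}
H.~Kesten and B.~P. Stigum.
Additional limit theorems for indecomposable multidimensional Galton--Watson
processes.
\emph{Ann. Math. Statist.}, 37, 1966.

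\bibitem{KMM}
F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a, and
P.~Zhang.
Spectral redemption in clustering sparse networks.
\emph{Proc. Natl. Acad. Sci. USA}, 110, 2013.

\bibitem{Mas}
L.~Massouli\'e.
Community detection thresholds and the weak Ramanujan property.
In \emph{STOC}, 2014.

\bibitem{MNS15}
E.~Mossel, J.~Neeman, and A.~Sly.
Reconstruction and estimation in the planted partition model.
\emph{Probab. Theory Related Fields}, 162, 2015.

\bibitem{MNS16}
E.~Mossel, J.~Neeman, and A.~Sly.
Belief propagation, robust reconstruction and optimal recovery of block models.
\emph{Ann. Appl. Probab.}, 26, 2016.

\bibitem{MNS18}
E.~Mossel, J.~Neeman, and A.~Sly.
A proof of the block model threshold conjecture.
\emph{Combinatorica}, 38, 2018. arXiv:1311.4115.

\bibitem{YP}
Q.~Yu and Y.~Polyanskiy.
Ising model on locally tree-like graphs: uniqueness of solutions to cavity
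equations.
\emph{IEEE Trans. Inform. Theory}, 70, 2024.

\end{thebibliography}
\end{document}
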